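\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bu}{\mathbf u}
\newcommand{\et}{\mathbf e_\theta}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sharp linear decay near columnar vortices]{Sharp linear decay near columnar vortices with monotone Rayleigh discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the axisymmetric Euler equations linearized at a columnar vortex whose Rayleigh discriminant $V$ is a symbol of order zero with a positive lower bound. We prove that all solutions with Schwartz data decay like $t^{-1}$ in $L^\infty$ if and only if $V$ is nondecreasing. No rate of convergence at infinity and no nondegeneracy are required, and the rate $t^{-1}$ is optimal for every such vortex. Under a one-sided doubling condition on $V$ we obtain the unweighted $W^{3,1}\to L^\infty$ estimate of rigid rotation, and we show that this estimate can fail without the condition. This extends a theorem of Miao, Ren and Zhang, who treated $V'>0$, $1-V\sim r^{-3}$ and weighted data.
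\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of the incompressible Euler equations
\[
\pa_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\nabla p=0,\qquad \nabla\cdot\mathbf v=0\qquad\text{in }\R^3
\]
near a columnar vortex, that is, a steady flow $\mathbf v=r\,u(r)\et$ in cylindrical coordinates $(r,\theta,z)$. The study of the oscillations of these flows goes back to Kelvin \cite{Kel}; see Gallay and Smets \cite{GS} for the spectral stability of localized vortices. When the rotation persists at infinity, perturbations can disperse. For rigid rotation the sharp linear rate is $t^{-1}$, see Guo, Huang, Pausader and Widmayer \cite{GHPW}. Nonlinear asymptotic stability of rigid rotation was proved by Guo, Pausader and Widmayer \cite{GPW} in the axisymmetric class, and by Ren and Tian \cite{RT} without symmetry. For non-rigid rotation, the only decay theorem we know is that of Miao, Ren and Zhang \cite{MRZ}.

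\subsection{Main results}
Let $u\in C^\infty([0,\infty))$ be positive, and put $\Omega=2u+ru'$ and $V=2u\Omega$. The function $V$ is the Rayleigh discriminant. An axisymmetric perturbation $\bu$ obeys, to first order,
\begin{equation}\label{lin}
\begin{gathered}
\pa_tu^r-2uu^\theta+\pa_rp=0,\qquad \pa_tu^\theta+\Omega u^r=0,\qquad \pa_tu^z+\pa_zp=0,\\
Du^r+\pa_zu^z=0,\qquad D:=\pa_r+r^{-1}.
\end{gathered}
\end{equation}
In \cite[Theorem 1.1]{MRZ} it is assumed that
\begin{equation}\label{MRZ}
V(0)>0,\qquad V'>0,\qquad V=1-a_0r^{-3}+O(r^{-4}),\quad a_0>0.
\end{equation}
These conditions are used in the differentiated form $V'\sim\langle r\rangle^{-4}$, $|V^{(j)}|\lesssim\langle r\rangle^{-3-j}$, where $\langle r\rangle=1+|r|$; see \cite[Appendix A]{MRZ}. The conclusion is $t^{-1}$ decay in $L^\infty$, for data with three derivatives in $L^1$ with the weight $r^{-\delta}+r^\delta$.

Our standing assumption is
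\begin{itemize}
\item[\textbf{(H0)}] $\inf V>0$, and $|V^{(j)}(r)|\le C_j\langle r\rangle^{-j}$ for all $j\ge0$.
\end{itemize}
We consider two further conditions, of which the second implies the first:
\begin{itemize}
\item[\textbf{(H1)}] $V$ is nondecreasing;
\item[\textbf{(H2)}] $h^j|V^{(j)}(r)|\le C\big(V(r)-V(r-h)\big)$ for $1\le j\le4$ and $0<h\le r/2$.
\end{itemize}
The data $\bu_0$ are axisymmetric, divergence-free Schwartz fields on $\R^3$, and $\bu$ is the solution of finite energy. We set
\[
\|\bu_0\|_{N,\delta}=\sum_{j\le N}\|\langle r\rangle^\delta\nabla^j(u_0^\theta\et)\|_{L^1(\R^3)}+\sum_{j\le N-1}\|\langle r\rangle^\delta\nabla^j(\omega_0^\theta\et)\|_{L^1(\R^3)},
\]
where $\omega^\theta=\pa_zu^r-\pa_ru^z$. The azimuthal part of an axisymmetric field is its odd part under reflection in a plane containing the axis. Hence $\|\bu_0\|_{N,0}\lesssim\|\bu_0\|_{W^{N,1}(\R^3)}$.

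\begin{theorem}\label{thm1}
Assume \textbf{(H0)} and \textbf{(H1)}. Let $m,n\ge0$ be integers, $N=3+m+n$, and $0<\delta<\frac12$. If $m\ge1$, assume either that $V(r)$ is smooth as a function on $\R^3$, or that $u_0^\theta$ and $\omega_0^\theta$ vanish near the axis. Then for $t\ge1$,
\begin{align}
\|\pa_z^n\pa_r^m(u^r,u^\theta,u^z)(t)\|_{L^\infty}&\lesssim t^{-1}\|\bu_0\|_{N,\delta}^{1-\delta}\|\bu_0\|_{N+1,\delta}^{\delta},\label{main1}\\
\|\pa_z^n\pa_r^m(u^r,u^\theta,u^z)(t)\|_{L^\infty}&\lesssim t^{-1+\delta}\|\bu_0\|_{N,0}.\label{main2}
\end{align}
If \textbf{(H2)} holds, there is no loss:
\begin{equation}\label{main3}
\|\pa_z^n\pa_r^m(u^r,u^\theta,u^z)(t)\|_{L^\infty}\lesssim t^{-1}\|\bu_0\|_{N,0}.
\end{equation}
The constants depend only on $V$, $N$ and $\delta$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume \textbf{(H0)}.
\begin{itemize}
\item[(1)] If \textbf{(H1)} fails, there is a datum with $\|\bu(t)\|_{L^\infty}\ge t^{-1/2}e^{-C\sqrt{\log t}}$ for all large $t$.
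\item[(2)] If $\int_\R u_0^\theta\,dz\not\equiv0$, then $\liminf_{t\to\infty}t\|u^\theta(t)\|_{L^\infty}>0$.
\item[(3)] Let $V=1$ for $r\le1$ and $V=1+e^{-1/(r-1)}$ for $r>1$. Then \textbf{(H0)} and \textbf{(H1)} hold, but \eqref{main3} with $m=n=0$ is false.
\end{itemize}
\end{theorem}

Thus, under \textbf{(H0)}, \emph{all solutions are $O(t^{-1})$ if and only if $V$ is nondecreasing}. Otherwise some solution is not $O(t^{-\alpha})$ for any $\alpha>\frac12$.

\begin{remark}\rm
By Lemma \ref{A2}, the profiles of \cite{MRZ} satisfy \textbf{(H2)}. The proof in \cite{MRZ} is carried out for data supported away from the axis, and for these Hardy's inequality \eqref{hardy} bounds $\|\bu_0\|_{N,0}$ by the weighted norm used there. So \eqref{main3} gives the theorem of \cite{MRZ} with the same number of derivatives and without weights. It coincides with the estimate for rigid rotation, due to S.~Ren, that is quoted in \cite[Remark 1.2]{MRZ}. Theorem \ref{thm2}(2) proves the optimality expected in that remark.
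\end{remark}

\begin{remark}\rm
Condition \textbf{(H2)} allows zeros of $V'$ of finite order, and tails $1-V=r^{-\alpha}$ with any $\alpha>0$, $1-V=1/\log r$ or $1-V=e^{-r}$. It cannot simply be dropped, by Theorem \ref{thm2}(3), but we do not claim that it is necessary for \eqref{main3}. We do not address nonlinear stability.
\end{remark}

\subsection{Reformulation of the linearized system}
Since $V=r^{-3}(r^4u^2)'$, we have $u(r)^2=\int_0^1x^3V(xr)\,dx$. Therefore every $V$ as in \textbf{(H0)} comes from a vortex, and $u$ and $\Omega$ satisfy the bounds \textbf{(H0)} as well.

Write $u^r=\pa_z\psi$ and $u^z=-D\psi$, so that $\omega^\theta=\Delta_1\psi$ with $\Delta_1=\pa_rD+\pa_z^2$. Note that $\Delta(v\et)=(\Delta_1v)\et$. The operator
\[
H=-V^{-1}\Delta_1
\]
is self-adjoint, nonnegative and injective on $L^2(Vr\,dr\,dz)$. In terms of $g=u^\theta/\Omega$ and $q=\omega^\theta/V$, system \eqref{lin} reads $\pa_tq=\pa_zg$, $\pa_tg=\pa_zH^{-1}q$. Put $Z_\pm=g\pm H^{-1/2}q$ and $\Lambda=-i\pa_zH^{-1/2}$. Then
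\begin{equation}\label{sol}
Z_\pm(t)=e^{\pm it\Lambda}Z_\pm(0),\qquad g=\tfrac12(Z_++Z_-),\qquad \psi=-\tfrac12H^{-1/2}(Z_+-Z_-).
\end{equation}
The velocity is thus recovered from $Z_\pm$ by the $L^2$-bounded operators
\[
\cR\in\{1,\ \pa_zH^{-1/2},\ DH^{-1/2}\}.
\]

\subsection{The distorted Fourier basis}
We follow \cite{MRZ} in expanding in generalized eigenfunctions, integrating by parts in the temporal frequency, and using the monotone phase as a new variable. Our lower bound for the Wronskian also rests on the same identity as theirs.

The difference lies in the analysis of the eigenfunctions. In \cite{MRZ} they are matched with Bessel and Airy functions in seven parameter regions. For a general monotone $V$ the turning point may degenerate to any order, so no such model is available. Instead we attach to each value $c$ of the spectral parameter a single length $\ell(c)$, roughly the first wavelength beyond the turning point. Lengths of this kind are familiar from the uncertainty principle \cite{Fe}.

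Beyond this length we use the Liouville--Green transformation \cite{Ol}, and before it only convexity and a monotone energy. The outcome is that a $c$-derivative of the amplitude costs $\ell^2$, while the squared amplitude is at most $\ell/r$. These crude bounds suffice because $\ell^3\,dc$ is dominated by the displacement of the edge of the oscillatory region (Lemma \ref{Lmeas}). Theorem \ref{thm2}(1) and (3) use quasimodes, in the spirit of Ralston \cite{Ra}.

\subsection{Notations}
We write $\|\cdot\|_1$ for the norm of $L^1(r\,dr\,dz)$. A hat denotes the Fourier transform $z\to k$, under which $H$ becomes $H_k=V^{-1}(-\pa_rD+k^2)$. The inner product and norm of $L^2(Vr\,dr)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Sums over $\la$ run over $2^{\mathbb Z}$. We also put
\[
N_lv=\sum_{j+j'\le l}r^{j+j'-l}\,|\pa_r^j\pa_z^{j'}v|.
\]

Section 2 derives Theorem \ref{thm1} from kernel estimates. Section 3 treats the eigenfunctions, and Section 4 proves the kernel estimates. Theorem \ref{thm2} is proved in Section 5.

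\section{Proof of Theorem \ref{thm1} assuming the kernel estimates}

In Sections 2--4 we assume \textbf{(H0)} and \textbf{(H1)}, and we rescale time so that $V(\infty)=1$.

\subsection{Spectral calculus}
For $\rho>0$ and $0<c<1$ consider
\begin{equation}\label{ode}
w''+Pw=0,\qquad P=Q-\frac3{4r^2},\qquad Q=\rho^2(V-c).
\end{equation}
If $c=k^2/\rho^2$, this is the equation $H_kv=\rho^2v$ for $w=r^{1/2}v$. Let $\varphi$ be a solution asymptotic to a positive multiple of $r^{3/2}$ at $0$. Lemma \ref{Lout} below provides a solution $f$, unique up to a unimodular constant, such that
\begin{equation}\label{jost}
f=Q^{-1/4}e^{i\vartheta}(1+o(1)),\qquad f'=iQ^{1/4}e^{i\vartheta}(1+o(1)),\qquad \vartheta'=Q^{1/2},
\end{equation}
as $r\to\infty$, locally uniformly in $(c,\rho)$. Put $W=\varphi'f-\varphi f'$. Since $\Im(\bar ff')=1$, we have
\begin{equation}\label{flux}
\varphi=\Im(\overline Wf).
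\end{equation}
In particular $W\neq0$. The following functions do not depend on the choice of $\varphi$ and $f$:
\[
F_0=r^{-1/2}\frac{\overline W}{|W|}f,\qquad F_1=\rho^{-1}DF_0,\qquad \phi_j=\Im F_j.
\]
Note that $\phi_0=r^{-1/2}\varphi/|W|$.

\begin{lemma}\label{Lspec}
For $k\ne0$, the spectral measure of $H_k$ is carried by $\rho^2>k^2$. Its kernel with respect to $V(s)s\,ds$ is $\pi^{-1}\phi_0(r)\phi_0(s)\,d(\rho^2)$, where $c=k^2/\rho^2$.
\end{lemma}

\begin{proof}
The first claim holds because $((H_k-k^2)v,v)=\int(|Dv|^2+k^2(1-V)|v|^2)\,r\,dr>0$ for $v\neq0$.

Let $\rho^2$ vary in a compact subset of $(k^2,\infty)$, and replace $V$ by $V(\min(r,R))$ with $R$ large. Let $f_R$ be the solution of the new equation that equals $(\pi r/2)^{1/2}H_1^{(1)}(Q(R)^{1/2}r)$ for $r\ge R$, and let $W_R$ be its Wronskian with $\varphi$. For $s\le r\le R$, the resolvent kernel extends continuously from the upper half-plane, with boundary value $(rs)^{-1/2}\varphi(s)f_R(r)/W_R$. By Stone's formula and \eqref{flux} for $f_R$, the spectral density is $\pi^{-1}(rs)^{-1/2}\varphi(r)\varphi(s)|W_R|^{-2}$.

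By \eqref{jost}, \eqref{flux} and the asymptotics of the Hankel function, both $|W_R|^2$ and $|W|^2$ equal $(1+o(1))(Q^{1/2}\varphi^2+Q^{-1/2}\varphi'^2)(R)$ as $R\to\infty$. So the densities converge uniformly. The truncated profiles converge uniformly to $V$, so the resolvents converge in norm and the spectral measures converge weakly.
\end{proof}

For $j,j'\in\{0,1\}$, $\mu(\nu)\in\{1,\nu,\nu^2\}$ and real $\chi\in C_c^\infty((\frac12,2))$, define
\[
K_\la^{j,j'}(t,z,r,s)=\int_0^1\!\!\int_0^\infty e^{i\nu(t+\rho z)}\mu(\nu)\,\phi_j(r)\phi_{j'}(s)\,\chi\Big(\frac\rho\la\Big)\frac{d\rho}\rho\,d\nu,\qquad c=\nu^2.
\]
Let $\cK_\la$ be the sum of $|K_\la^{j,0}|+\mathbf 1_{\la s\ge1}|K_\la^{j,1}|$ over $j$, $\mu$ and any fixed finite set of cutoffs $\chi$.

\begin{proposition}\label{Pker}
Let $0<\delta<\frac12$. Uniformly in $|t|\ge1$, $z\in\R$ and $r,s>0$,
\begin{equation}\label{ker1}
\cK_\la\lesssim|t|^{-1}(\la s)^\delta,\qquad \sum_\la\cK_\la\lesssim|t|^{-1+\delta}.
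\end{equation}
If \textbf{(H2)} holds, then
\begin{equation}\label{ker2}
\sum_\la\cK_\la\lesssim|t|^{-1}.
\end{equation}
\end{proposition}

This is proved in Section 4.

\subsection{Proof of Theorem \ref{thm1}}
\begin{proposition}\label{Pprop}
Let $l\in\{0,1\}$. Let $v$ be bounded and rapidly decreasing, and of Schwartz class away from the axis. Suppose that $Z=H^{(l-3)/2}v\in L^2$. Then for $|t|\ge1$,
\[
\|\cR e^{it\Lambda}Z\|_{L^\infty}\lesssim\min\Big\{|t|^{-1}\|r^\delta N_lv\|_1^{1-\delta}\|r^\delta N_{l+1}v\|_1^\delta,\ |t|^{-1+\delta}\|N_lv\|_1\Big\}.
\]
Under \textbf{(H2)}, the left side is $\lesssim|t|^{-1}\|N_lv\|_1$.
\end{proposition}

\begin{proof}
Choose $\chi$ with $\sum_\la\chi(\rho/\la)=1$ for $\rho>0$, and let $\Pi_\la=\chi(H^{1/2}/\la)$. Then $Z=\sum\Pi_\la Z$ in $L^2$. By Lemma \ref{Lspec} and the substitution $k=\rho\nu$,
\begin{gather*}
e^{it\Lambda}\Pi_\la Z(r,z)=\frac1{\pi^2}\int_{-1}^1\!\int_0^\infty e^{i\nu(t+\rho z)}\phi_0(r)\,\mathcal Fv\ \rho^{l}\chi\Big(\frac\rho\la\Big)\frac{d\rho}\rho\,d\nu,\\
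\mathcal Fv=\iint v(s,y)\phi_0(s)e^{-iky}V(s)s\,ds\,dy.
\end{gather*}
The integrals converge absolutely by Proposition \ref{Pglob}. Applying $\pa_zH^{-1/2}$ inserts a factor $i\nu$, and applying $DH^{-1/2}$ replaces $\phi_0(r)$ by $\phi_1(r)$. In the resulting kernels, the part $\nu<0$ has the same modulus as the part $\nu>0$.

We claim that for $l'\in\{0,1,2\}$,
\begin{equation}\label{piece}
|\cR e^{it\Lambda}\Pi_\la Z(r,z)|\lesssim\la^{l-l'}\iint\cK_\la(t,z-y,r,s)\,N_{l'}v(s,y)\,s\,ds\,dy.
\end{equation}
Using a smooth function of $\la s$, split $v=v_1+v_2$, with $v_1$ supported in $\la s\le2$ and $v_2$ in $\la s\ge1$. For $v_1$ it suffices to note that $|v_1|\lesssim\la^{-l'}N_{l'}v$. For $v_2$ we have $N_{l'}v_2\lesssim N_{l'}v$, and the eigenvalue equation gives
\[
\mathcal Fv_2=\rho^{-1}\iint\big(\phi_1Dv_2-i\nu\phi_0\pa_yv_2\big)e^{-iky}s\,ds\,dy=\rho^{-2}\mathcal F(Hv_2).
\]
This proves \eqref{piece}, since powers of $\rho/\la$ can be absorbed in the cutoff.

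The unweighted bounds follow by taking $l'=l$ and summing with Proposition \ref{Pker}. For the weighted bound take $l'=l$ and $l'=l+1$, and sum
\[
|t|^{-1}\min\big\{\la^\delta\|r^\delta N_lv\|_1,\ \la^{\delta-1}\|r^\delta N_{l+1}v\|_1\big\}
\]
over $\la$.
\end{proof}

To pass to the norms of the data we use Hardy's inequality
\begin{equation}\label{hardy}
\int_0^\infty r^{\alpha-1}|G|\,dr\le|\alpha|^{-1}\int_0^\infty r^\alpha|G'|\,dr.
\end{equation}
It holds for $\alpha>0$ if $G(\infty)=0$, and for $\alpha<0$ if $G$ vanishes near $0$.

\begin{lemma}\label{Ldata}
Let $\mathbf w=w\et$ be a Schwartz field, $\beta\in\{1/V,1/\Omega\}$, $l\le2$, $L=2p+l$ and $0\le\delta<\frac12$. Then
\[
\|r^\delta N_l(H^p(\beta w))\|_1\lesssim\sum_{j\le L}\|\langle r\rangle^\delta\nabla^j\mathbf w\|_{L^1(\R^3)}
\]
in each of the following cases: {\rm(a)} $V$ is smooth on $\R^3$; {\rm(b)} $w$ vanishes near the axis; {\rm(c)} $L\le3$, or $L=4$ and $\delta>0$.
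\end{lemma}

\begin{proof}
Off the axis, $N_1G\lesssim|\nabla(G\et)|$ and $N_2G\lesssim|\nabla^2(G\et)|+r^{-1}|\nabla(G\et)|$. By \eqref{hardy}, it suffices to bound $\|r^\delta\nabla^l(V^{-1}\Delta)^p(\beta\mathbf w)\|_1$. Expand by the Leibniz rule, and consider a term in which $j$ derivatives fall on the coefficients. Its coefficient is bounded if $j\le1$, if $r\ge1$, or in case (a). Otherwise it is $O(r^{1-j})$. We are left with
\[
\int_{r\le1}r^{\delta+1-j}|\nabla^{L-j}\mathbf w|\,r\,dr\,dz,\qquad 2\le j\le L,
\]
and we may cut $\mathbf w$ off to $r\le2$. In case (b), use $r^{\delta+1-j}\le r^{1/2-j}$ and apply \eqref{hardy} $j$ times. In case (c), the inequality $|\mathbf w|\le r|\nabla\mathbf w|$ reduces us to $j\le L-1$. Then \eqref{hardy} applies $j-1$ times with $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\pa_z$ commutes with \eqref{lin}, we may take $n=0$. Let $\mathcal N$ be the right side of the estimate to be proved. For $m'\le m$ write
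\begin{align*}
H^{m'/2}g_0&=H^{(l-3)/2}H^pg_0,&&2p+l=m'+3,\\
H^{(m'-1)/2}q_0&=H^{(l-3)/2}H^pq_0,&&2p+l=m'+2,
\end{align*}
with $l\in\{0,1\}$. The functions $g_0,q_0$ belong to the domain of $H^p$. Indeed, if $m=0$, then $p=1$ and $g_0\et,q_0\et\in W^{2,2}(\R^3)$ have bounded second derivatives. If $m\ge1$, these fields are Schwartz. Proposition \ref{Pprop} and Lemma \ref{Ldata} give
\[
\|\cR\,\pa_z^{n'}H^{m'/2}Z_\pm(t)\|_{L^\infty}\lesssim\mathcal N,\qquad m'+n'\le m.
\]
For $m=0$ this is the theorem, by \eqref{sol}.

For $m\ge1$, let $|G|_m$ be the sum of $\|\pa_z^{n'}D^eH^pG\|_{L^\infty}$ over $e\in\{0,1\}$ and $n'+e+2p\le m$. The last estimate shows that $|g|_m+|\pa_z\psi|_m+|H\psi|_{m-1}\lesssim\mathcal N$. The identities
\[
\pa_rG=DG-\int_0^1x\,(DG)(xr,z)\,dx,\qquad \pa_rDG=-VHG-\pa_z^2G
\]
give $\|\pa_r^jG\|_{L^\infty}\lesssim|G|_j$ by induction on $j$. We conclude using $u^\theta=\Omega g$, $u^r=\pa_z\psi$ and $\pa_ru^z=VH\psi+\pa_z^2\psi$.
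\end{proof}

\section{Behavior of the Schr\"odinger equation}

A change of scale in \eqref{ode} shows that
\begin{equation}\label{scal}
K_\la^{j,j'}[V](t,z,r,s)=K_1^{j,j'}[V(\cdot/\la)](t,\la z,\la r,\la s).
\end{equation}
So we take $\frac12\le\rho\le2$. In this section and the next we use only \textbf{(H1)}, the values $V(0)$ and $V(\infty)=1$, the bounds $|r^jV^{(j)}|\le C_j$, and \textbf{(H2)} when it is assumed. All of these are invariant under $V\mapsto V(\cdot/\la)$.

Fix $0<\ep\le\frac18$, or $\ep=0$ if \textbf{(H2)} holds, and put $M(r)=M_0\langle r\rangle^\ep$. By Lemma \ref{A1} or by \textbf{(H2)},
\begin{equation}\label{dbl}
h^j|V^{(j)}(r)|\le C_*\big(V(r)-V(r-h)+h^{-2}\big),\qquad 1\le j\le4,\quad 0<h\le r/M(r),
\end{equation}
where $C_*$ does not depend on $M_0\ge2$. We fix $M_0$ large in terms of $C_*$. In expressions such as $M^C$, the exponent $C$ is an absolute constant, which may change from line to line. Implied constants may depend on $\ep$.

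\subsection{A length scale}
For $0<c<1$ let
\[
a=\inf\{r>0:V(r)>c\},\qquad \Theta(r)=(r-a)(V(r)-c)^{1/2}\quad(r\ge a).
\]
Since $\langle r\rangle/(r-a)$ decreases, $\Theta/M^4$ increases strictly from $0$ to $\infty$. Let $b$ be the point where it equals $1$, and let $\ell=b-a$. Both $a$ and $b$ are nondecreasing in $c$, and
\begin{equation}\label{defb}
\ell^2(V(b)-c)=M(b)^8,\qquad 1\le\ell\le b,\qquad \frac{M(r)^4}{\Theta(r)}\le\Big(\frac\ell{r-a}\Big)^{1/2}\quad(r\ge b).
\end{equation}
For $r\ge b$, take $h=(r-a)/M(r)$ in \eqref{dbl}. Then $V(r-h)\ge c$ and $h^{-2}\le V(r)-c$, so
\begin{equation}\label{symb}
|V^{(j)}(r)|\lesssim M(r)^j(r-a)^{-j}(V(r)-c),\qquad r\ge b,\quad 1\le j\le4.
\end{equation}

\begin{lemma}\label{Lmeas}
For $R\ge1$ we have $\int_{\{b(c)\le R\}}\ell^3\,dc\lesssim M(R)^9R$.
\end{lemma}

\begin{proof}
The monotone functions $a$ and $b$ are differentiable at almost every $c$. At such points the first identity in \eqref{defb} gives
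\[
\frac{2(b'-a')}\ell+\frac{V'(b)b'-1}{V(b)-c}=\frac{8M'(b)b'}{M(b)}\ge0.
\]
Using $a'\ge0$ and \eqref{symb}, we get $M(b)\ell^{-1}b'\gtrsim(V(b)-c)^{-1}=\ell^2M(b)^{-8}$. Thus $\ell^3\lesssim M(b)^9b'$. Finally, $\int_{\{b\le R\}}b'\,dc\le R$ by monotonicity.
\end{proof}

For the rest of this section we fix a base point $(c,\rho)$, and we \emph{freeze $a$, $b$ and $\ell$ at their values at that point}. We write $\pa=(\ell^{-2}\pa_c,\pa_\rho)$, and $\gamma$ denotes a multi-index with $|\gamma|\le2$. Derivatives are evaluated at the base point. We also set
\[
S(r,c)=\int_b^r(V-c)^{1/2},\qquad r\ge b.
\]

\subsection{The outer region}
\begin{lemma}\label{Lout}
Equation \eqref{ode} has a solution $f$, of class $C^2$ in the parameters, such that for $r\ge b$,
\[
f=Q^{-1/4}e^{i\rho S}\alpha_0,\qquad f'=iQ^{1/4}e^{i\rho S}\alpha_1,\qquad |\pa^\gamma\alpha_0|+|\pa^\gamma\alpha_1|\lesssim1.
\]
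Moreover $\alpha_0,\alpha_1\to1$ as $r\to\infty$, locally uniformly in the parameters.
\end{lemma}

\begin{proof}
By \eqref{defb} and \eqref{symb}, in a neighborhood of the base point,
\begin{equation}\label{symbQ}
|\pa^\gamma\pa_r^jQ|\lesssim M(r)^j(r-a)^{-j}Q,\qquad r\ge b,\quad 0\le j\le4.
\end{equation}
Fix $r\ge b$, and for $s\ge r$ set $x=\int_r^sQ^{1/2}$ and $w=Q^{-1/4}y$. Then \eqref{ode} becomes
\begin{equation}\label{LG}
y_{xx}+y=\Gamma y,\qquad \Gamma=\frac3{4s^2Q}+\frac{Q''}{4Q^2}-\frac{5Q'^2}{16Q^3}.
\end{equation}
Regard $s$ as a function of $x$ and the parameters. Differentiating the definition of $x$ gives $\pa s=-Q(s)^{-1/2}\int_r^s\pa(Q^{1/2})$. Since $Q$ is nondecreasing, $|\pa s|\lesssim s-a$. A second differentiation gives $|\pa^2s|\lesssim M(s)(s-a)$. Hence, at fixed $x$, \eqref{symbQ} yields $|\pa^\gamma\Gamma|\lesssim M(s)^4\Theta(s)^{-2}$. By \eqref{defb},
\begin{equation}\label{Gam}
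\int_0^\infty|\pa^\gamma\Gamma|\,dx\lesssim\int_r^\infty\frac{M(s)^4}{\Theta(s)}\frac{ds}{s-a}\lesssim\Big(\frac\ell{r-a}\Big)^{1/2}\le1.
\end{equation}
Locally in the parameters, $M^4\Theta^{-2}$ is dominated by a multiple of $\langle x\rangle^{-3/2}$. So $\Gamma$ is a $C^2$ function of the parameters with values in $L^1(0,\infty)$.

Solve $y(x)=e^{ix}+\int_x^\infty\sin(x'-x)\Gamma(x')y(x')\,dx'$ by iteration. The $n$-th term and its $x$-derivative are bounded by $\|\Gamma\|_{L^1}^n/n!$. Thus $y(0)$ and $y_x(0)$ are entire functions of $\Gamma\in L^1$, bounded with all derivatives on bounded sets. By \eqref{Gam}, $\pa^\gamma y(0)$ and $\pa^\gamma y_x(0)$ are $O(1)$, and $(y(0),y_x(0))\to(1,i)$ as $r\to\infty$.

The solution $f=e^{i\rho S(r)}Q^{-1/4}y$ does not depend on the choice of $r$, because its asymptotics at infinity do not. At the point $r$ we have $\alpha_0=y(0)$ and $i\alpha_1=y_x(0)-\frac14Q'Q^{-3/2}y(0)$. Since $|\pa^\gamma(Q'Q^{-3/2})|\lesssim M/\Theta$, the lemma follows.
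\end{proof}

\subsection{The inner region}
\begin{lemma}\label{Lin}
Write $M=M(b)$. The regular solution $\varphi$ can be normalized so that it is smooth in the parameters and, for $0<r\le b$,
\begin{equation}\label{in1}
|\pa^\gamma\varphi|+\min(r,1)|\pa^\gamma\varphi'|\lesssim M^C\min\big\{\ell\,(r/b)^{3/2},\ |V(r)-c|^{-1/2}\big\}.
\end{equation}
In addition,
\begin{equation}\label{in2}
|\pa^\gamma\varphi'(b)|\lesssim M^C,\qquad \varphi'(b)^2+Q(b)\varphi(b)^2\gtrsim1.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $P$ and $Q$ refer to the base point. The function $P$ increases strictly from $-\infty$, and $P(b)>0$. Let $r_*\in(a,b)$ be its zero. Define $r_0\in(0,r_*)$ and $d=r_*-r_0$ by $d^2|P(r_0)|=1$.

\emph{Step 1: location of $r_0$.} We claim that
\begin{equation}\label{r0}
r_0\gtrsim M^{-4}b,\qquad d\le3M\ell.
\end{equation}
For $r<r_*$ we have $|P(r)|\ge\frac34(r^{-2}-r_*^{-2})$, which gives $r_0\ge r_*/3$. Also $r_*\ge a$, and $\frac34r_*^{-2}=Q(r_*)\le4M^8\ell^{-2}$. This proves the first bound.

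If $a\le2M\ell$, then $d\le b\le3M\ell$. Otherwise put $G(r)=V(r)-V(a-\ell)+\ell^{-2}$. For $r\in[a,b]$ we may take $h=r-a+\ell$ in \eqref{dbl}, and we get $\ell G'\le C_*G$. Therefore
\[
c-V(a-\ell)+\ell^{-2}=G(a)\ge e^{-C_*}G(b)\ge e^{-C_*}M^8\ell^{-2}\ge5\ell^{-2}
\]
for large $M_0$. So $|P(a-\ell)|\ge\ell^{-2}$, whence $r_0\ge a-\ell$ and $d\le2\ell$.

\emph{Step 2: complex parameters.} Let $(\tilde c,\tilde\rho)\in\mathbb C^2$ satisfy $\ell^2|\tilde c-c|+|\tilde\rho-\rho|\le M^{-11}$, and let $\tilde P,\tilde Q$ be the corresponding coefficients. With $P_-=\max(-P,0)$, we have on $(0,b]$
\begin{equation}\label{QP}
|Q|\le P_-+4M^8\ell^{-2}.
\end{equation}
Also $|\tilde P-P|\le5M^{-11}(|Q|+\ell^{-2})$. For large $M_0$, \eqref{r0} and \eqref{QP} therefore give
\begin{equation}\label{pert}
|\tilde P-P|\le\tfrac14\big(P_-+\min(d^{-2},\ell^{-2})\big)\qquad\text{on }(0,b].
\end{equation}
By Cauchy's estimates, it suffices to prove the upper bounds with $\gamma=0$ for a holomorphic family of regular solutions of $\varphi''+\tilde P\varphi=0$.

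\emph{Step 3: the interval $(0,r_0]$.} Here $|P|\ge d^{-2}$, so $-\Re\tilde P\ge\frac12|P|$. As long as $\varphi\neq0$,
\[
|\varphi|''\ge\Re(\bar\varphi\varphi'')/|\varphi|\ge\tfrac12|P||\varphi|.
\]
Hence $|\varphi|$ is convex and strictly increasing on $(0,r_0]$, and $\varphi'(r_0)\ne0$. We normalize by $\varphi'(r_0)=1$. This is holomorphic in the parameters, and for real parameters it makes $\varphi$ positive near $0$. Multiply the last inequality by $2|\varphi|'$ and integrate from $0$. Since $|P|$ decreases, we obtain
\begin{equation}\label{ag}
\tfrac12|P||\varphi|^2\le(|\varphi|')^2\le1.
\end{equation}

Next, $\Re\tilde Q$ is nondecreasing and $\Re\tilde P(r_0)<0$, so $\Re\tilde Q\le r_0^{-2}$ on $(0,r_0]$. The functions $\eta=r^{-3/2}|\varphi|$ and $\eta_*=2-r^2/r_0^2$ therefore satisfy
\[
(r^3\eta')'\ge-r_0^{-2}r^3\eta,\qquad (r^3\eta_*')'\le-r_0^{-2}r^3\eta_*.
\]
So $r^3(\eta_*\eta'-\eta_*'\eta)$ is nondecreasing. It vanishes at $0$, and hence $\eta/\eta_*$ is nondecreasing. Together with \eqref{ag} this gives
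\[
|\varphi|\lesssim\min\{d\,(r/r_0)^{3/2},|P|^{-1/2}\}.
\]
Finally, $|\varphi''|\lesssim(1+r^{-2})|\varphi|$ and $|\varphi|$ increases. Taylor's formula on $[r-\frac12\min(r,1),r]$ then gives $\min(r,1)|\varphi'|\lesssim|\varphi|$. By \eqref{r0} and \eqref{QP} we have $|Q|\lesssim M^{10}|P|$, and \eqref{in1} follows on $(0,r_0]$.

\emph{Step 4: the interval $[r_0,b]$.} On $[r_0,r_*]$ we have $|\tilde P|\le2d^{-2}$. Gronwall's inequality gives $|\varphi|\lesssim d$ and $|\varphi'|\lesssim1$ there, and $|Q|\lesssim M^{10}d^{-2}$ by \eqref{QP}.

On $[r_*,b]$ let $\cE=|\varphi'|^2+(P+\ell^{-2})|\varphi|^2$. By \eqref{pert} and $P'>0$,
\[
-\frac2\ell\,\cE\le\cE'\le\Big(\frac{P'}{P+\ell^{-2}}+\frac2\ell\Big)\cE.
\]
On this interval $0\le P\le Q\le4M^8\ell^{-2}$. Its length is at most $\ell$, and $\cE(r_*)\lesssim M^2$. Hence $\cE\lesssim M^{10}$, so that $|\varphi|\lesssim M^5\ell$ and $|\varphi'|\lesssim M^5$.

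On $[r_0,b]$ we have $r/b\gtrsim M^{-4}$ and $\min(\ell,|V-c|^{-1/2})\ge1$. So the preceding bounds give \eqref{in1} and the first part of \eqref{in2}. At the base point, convexity gives $\varphi'(r_*)\ge1$, and thus $\cE(b)\ge e^{-2}$. This is the second part of \eqref{in2}.
\end{proof}

\subsection{Global behavior}
For $r\ge1$ define
\begin{equation}\label{defA}
A(r)=r^{-1/2}\min\Big\{\ell^{1/2}\min(1,r/b)^{3/2},\ |V(r)-c|^{-1/4}\Big\}.
\end{equation}
Note that $A(r)\le\min(1,r/b)$ and $A(1)=\ell^{1/2}b^{-3/2}$.

\begin{proposition}\label{Pglob}
For $j\in\{0,1\}$, the functions $F_j$ are $C^2$ in $(c,\rho)$, and
\begin{align*}
|\pa^\gamma\phi_j(r)|&\lesssim M(b)^CA(\max(r,1)),&&r\le b,\\
|\pa^\gamma(e^{-i\rho S}F_j(r))|&\lesssim M(b)^CA(r),&&r\ge b.
\end{align*}
If $j=0$ and $r\le1$, the first bound holds with an additional factor $r$.
\end{proposition}

\begin{proof}
Evaluate $W$ at $r=b$, where $Q\sim M(b)^8\ell^{-2}$. Lemmas \ref{Lout} and \ref{Lin} give $|\pa^\gamma W|\lesssim M(b)^C\ell^{1/2}$. By \eqref{flux}, Lemma \ref{Lout} and \eqref{in2},
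\[
1\lesssim\varphi'(b)^2+Q(b)\varphi(b)^2\lesssim|W|^2Q(b)^{1/2}.
\]
So $|W|\gtrsim M(b)^{-2}\ell^{1/2}$. It follows that $|\pa^\gamma(\overline W/|W|)|\lesssim M(b)^C$ and $|\pa^\gamma|W|^{-1}|\lesssim M(b)^C\ell^{-1/2}$.

For $r\ge b$ we have $A(r)\sim r^{-1/2}Q^{-1/4}$ and $Q\lesssim1$, so Lemma \ref{Lout} gives the claim. For $r\le b$ we use \eqref{in1} in the formulas
\[
\phi_0=\frac{\varphi}{r^{1/2}|W|},\qquad \phi_1=\frac{\varphi'+\varphi/(2r)}{\rho\,r^{1/2}|W|},
\]
together with $\min(\ell,|V-c|^{-1/2})\le\ell^{1/2}|V-c|^{-1/4}$.
\end{proof}

\section{Uniform estimates of the kernel}

Let $K=K_1^{j,j'}$. We write $K=\int_0^1e^{it\nu}\Phi(\nu)\,d\nu$, where
\[
\Phi(\nu)=\mu(\nu)\int e^{i\nu\rho z}\phi_j(r)\phi_{j'}(s)\chi(\rho)\frac{d\rho}\rho,\qquad c=\nu^2.
\]
From now on $a$, $b$ and $\ell$ are again functions of $c$. With $C$ large enough, put
\[
r_-=\max(1,\min(r,s)),\qquad r_+=\max(1,r,s),\qquad B=M(b)^CA(r_-)A(r_+).
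\]

\subsection{One integration by parts}
\begin{lemma}\label{Lvar}
We have $|\Phi|\lesssim B$. For every interval $I\subset(0,1)$,
\[
\int_I|\Phi'|\,d\nu\lesssim\mathcal B(I):=\sup_IB+\int_I\ell^2B\,\nu\,d\nu.
\]
If $j'=0$ and $s\le1$, both bounds hold with an additional factor $s$.
\end{lemma}

\begin{proof}
The first bound is immediate from Proposition \ref{Pglob}. Since $b$ is monotone, its position relative to $r$ and $s$ divides $(0,1)$ into at most three intervals. Fix one of them. For each of the points $r,s$ that is $\ge b$, write the corresponding factor $\phi$ as $(F-\bar F)/(2i)$. Then $\phi_j(r)\phi_{j'}(s)$ is a linear combination of at most two products $\Psi$ and their conjugates, and
\begin{equation}\label{Psi}
|\pa_\rho^l(e^{-i\rho\sigma}\Psi)|\lesssim B\quad(l\le2),\qquad |\pa_c\Psi+i\rho\tau\Psi|\lesssim\ell^2B.
\end{equation}
Here
\[
\sigma=\int_0^\infty\mathfrak n(x)\,(V(x)-c)_+^{1/2}dx,\qquad \tau=\frac12\int_b^\infty\mathfrak n(x)\,(V(x)-c)^{-1/2}dx,
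\]
and $\mathfrak n$ is one of the \emph{nonnegative} functions
\[
0,\qquad \mathbf 1_{(0,\max(r,s))},\qquad \mathbf 1_{(0,\max(r,s))}\pm\mathbf 1_{(0,\min(r,s))}.
\]
Indeed, \eqref{Psi} follows from Proposition \ref{Pglob}. The derivative $\pa_cS$ with $b$ frozen produces $\tau$, and the part of $\sigma$ that is missing from the phases $S$ is at most $2\int_a^b(V-c)^{1/2}\le2M(b)^4$.

Differentiate in $\nu$ the contribution of $\Psi$ to $\Phi$. The main term carries the factor $i\rho(z-2\nu\tau)$, and in it we integrate by parts twice in $\rho$. By \eqref{Psi}, the derivative is
\[
\lesssim B+\nu\ell^2B+B\,|z-2\nu\tau|\,\langle\nu z+\sigma\rangle^{-2}.
\]
For $\overline\Psi$, replace $z$ by $-z$. It remains to show that, uniformly in $z$,
\begin{equation}\label{area}
\int_0^1|z-2\nu\tau|\,\langle\nu z+\sigma\rangle^{-2}d\nu\lesssim1.
\end{equation}
By Fubini's theorem, $\sigma$ is absolutely continuous and $\pa_\nu\sigma=-2\nu\tau_0$, where
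\[
\tau_0=\frac12\int_a^\infty\mathfrak n\,(V-c)^{-1/2}dx\ge\tau\ge0.
\]
Let $\nu_0^2=V(0)/2$. On $(0,\nu_0]$ we have $a=0$ and $b\lesssim1$, so $\tau_0-\tau\lesssim1$. There the function $Y=\nu z+\sigma$ is concave, and $|z-2\nu\tau|\lesssim|Y'|+1$. On $[\nu_0,1)$ take instead $Y=z+\sigma/\nu$. Then $-Y'=\sigma/\nu^2+2\tau_0\ge0$, so $|z-2\nu\tau|\le|Y|+|Y'|$, while $\langle\nu z+\sigma\rangle\sim\langle Y\rangle$.

In both cases the integrand in \eqref{area} is $\lesssim1+|Y'|\langle Y\rangle^{-2}$, and $Y$ has at most two intervals of monotonicity. This proves \eqref{area}. The additional factor $s$ is inherited from Proposition \ref{Pglob}.
\end{proof}

From now on $\ep$ is so small that $C\ep\le\frac18$ for each absolute exponent $C$ below.

\begin{lemma}\label{Lone}
We have
\begin{equation}\label{one}
|K|\lesssim|t|^{-1}r_-^{C\ep}(r_-/r_+)^{1/2},\qquad |K|\lesssim r_+^{-1/8}.
\end{equation}
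If $j'=0$ and $s\le1$, the first bound holds with an additional factor $s$.
\end{lemma}

\begin{proof}
By \eqref{defA}, $B\le M(b)^C\ell\,(r_-r_+)^{-1/2}\min(1,r_-/b)^{3/2}$. So Lemma \ref{Lmeas} gives
\begin{equation}\label{dyad}
\mathcal B(\{R\le b<2R\})\lesssim R^{1+C\ep}(r_-r_+)^{-1/2}\min(1,r_-/R)^{3/2}.
\end{equation}
Summing over dyadic $R\ge1$, we get $\mathcal B((0,1))\lesssim r_-^{C\ep}(r_-/r_+)^{1/2}$. One integration by parts in $\nu$ and Lemma \ref{Lvar} prove the first bound.

For the second, use $A(r_-)\le1$ and $M(b)^CA(r_+)^{1/2}\lesssim r_+^{C\ep}$. These give
\[
B\lesssim r_+^{C\ep}A(r_+)^{1/2}\le r_+^{-1/8}|V(r_+)-\nu^2|^{-1/8},
\]
and we integrate in $\nu$.
\end{proof}

\subsection{Summation over frequencies}
Under \textbf{(H2)} we have $\ep=0$, so \eqref{one} bounds each dyadic piece by $|t|^{-1}$. The next lemma makes the pieces summable.

\begin{lemma}\label{Ltwo}
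Assume \textbf{(H2)}, and let $T=\min(|t|/r_-^2,\ r_-^2/|t|)$. Then
\[
|K|\lesssim|t|^{-1}\big(r_-^{-1/16}+T^{1/42}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{one} we may assume $r_-^2V(0)/2\ge1$. Let
\[
X=\min\big\{(r_-^2V(0)/2)^{1/16},\ T^{-1/21}\big\}\ge1.
\]
It suffices to show that $|tK|\lesssim X^{-1/2}+X^{20}T$. By \eqref{one} we may also assume $r_+\le Xr_-$. Consider the interval, possibly empty,
\[
I=\big\{\nu\in(0,1):\ b\le Xr_-,\ \ |V(r_-)-\nu^2|\le X^{16}r_-^{-2}\big\}.
\]
On $I$ we have $\nu^2\ge V(0)/2$, so $|I|\lesssim X^{16}r_-^{-2}$. Since $b\to\infty$ as $\nu\to1$, the closure of $I$ lies in $(0,1)$.

We first show that $\mathcal B((0,1)\setminus I)\lesssim X^{-1/2}$. The set $\{b>Xr_-\}$ is handled by summing \eqref{dyad}. On the remaining set $E$ we have $b\le Xr_-$ and $|V(r_-)-c|>X^{16}r_-^{-2}$. There $B\lesssim A(r_-)\le X^{-4}$, and also $B\lesssim r_-^{-1}\ell^{1/2}|V(r_-)-c|^{-1/4}$. By H\"older's inequality and Lemma \ref{Lmeas},
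\begin{align*}
\int_E\ell^2B\,dc&\lesssim r_-^{-1}\Big(\int_E\ell^3dc\Big)^{5/6}\Big(\int_E|V(r_-)-c|^{-3/2}dc\Big)^{1/6}\\
&\lesssim r_-^{-1}(Xr_-)^{5/6}(X^{-8}r_-)^{1/6}=X^{-1/2}.
\end{align*}
By Lemma \ref{Lvar}, the complement of $I$ contributes $O(|t|^{-1}X^{-1/2})$ to $K$. By continuity, $|\Phi|\lesssim X^{-1/2}$ at the endpoints of $I$.

On $I$, use $k=\nu\rho$ as the variable of integration in $\Phi$. The factor $e^{ikz}$ is then independent of $\nu$, and $\pa_\nu$ acts on the other factors as $2\nu\pa_c-\nu^{-1}\rho\pa_\rho$. We have $B\lesssim1$ and $\ell,r_+\le Xr_-$. The phases in Proposition \ref{Pglob} satisfy $S\le r_+$ and $|\pa_c^lS|\lesssim r_+\ell^{2l-1}$ for $l=1,2$. That proposition therefore gives $|\Phi^{(l)}|\lesssim(Xr_-)^{2l}$ on $I$ for $l\le2$. Estimating directly, or integrating by parts twice, we find
\[
\Big|t\int_Ie^{it\nu}\Phi\,d\nu\Big|\lesssim\min\Big\{X^{16}\frac{|t|}{r_-^2},\ X^{-1/2}+X^{20}\frac{r_-^2}{|t|}\Big\}\le X^{-1/2}+X^{20}T.\qedhere
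\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pker}]
By \eqref{scal}, Lemmas \ref{Lone} and \ref{Ltwo} apply to $K_\la^{j,j'}$ with $(r,s)$ replaced by $(\la r,\la s)$. Choose $\ep$ with $C\ep\le\delta/8$. Then Lemma \ref{Lone} gives
\[
\cK_\la\lesssim|t|^{-1}\min\{\la s,(\la s)^{\delta/8}\},\qquad \cK_\la\lesssim(\la s)^{-1/8}.
\]
The first bound implies the first part of \eqref{ker1}. For the second part, use the first bound when $\la s\le|t|^8$ and the second bound otherwise.

Under \textbf{(H2)} take $\ep=0$. If $\la s\le1$, then $|t|\cK_\la\lesssim\la s$. If $\la r\le1\le\la s$, then $|t|\cK_\la\lesssim(\la s)^{-1/2}$. For the remaining $\la$ we have $r_-=\la\min(r,s)\ge1$, and we use Lemma \ref{Ltwo}. Each of these bounds sums to $O(1)$ over dyadic $\la$, which proves \eqref{ker2}.
\end{proof}

\section{Lower bounds}

We now prove Theorem \ref{thm2}, assuming only \textbf{(H0)}. Two elementary facts are used. First, for a Lipschitz function $G$ on $[k^2/\sup V,\infty)$ and a point $\rho^2$ in that interval, the spectral theorem gives
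\begin{equation}\label{lip}
\|(G(H_k)-G(\rho^2))v\|\le\operatorname{Lip}(G)\,\|(H_k-\rho^2)v\|.
\end{equation}
Second, for a function $v$ on $\R$ or on a fixed cylinder $\{r<R\}$,
\begin{equation}\label{conc}
\|v\|_{L^\infty}\gtrsim\|v\|_{L^2}^{3/2}\|zv\|_{L^2}^{-1/2},
\end{equation}
because the set $|z|\le2\|zv\|_{L^2}/\|v\|_{L^2}$ carries at least half of the $L^2$ norm.

\subsection{Necessity of monotonicity}
\begin{proof}[Proof of Theorem \ref{thm2}(1)]
There are $c_1>c_2$ and $0<r_2<r_3$ such that $V\le c_2$ on $[r_2,r_3]$ and $V\ge c_1$ on some subinterval of $(0,r_2)$. For large $k$, let $w_k>0$ be the normalized ground state of $H_k$ on $(0,r_3)$ with a Dirichlet condition at $r_3$. Let $\rho_k^2$ be its eigenvalue. A trial function supported in the subinterval gives $\rho_k^2\le k^2/c_1+O(1)$. Also $\rho_k^2\ge k^2/\sup V$, so $\nu_k:=k/\rho_k\sim1$.

Elliptic estimates for $w_k\et$ on the disc give $w_k\le k^Cr$. On $[r_2,r_3]$ we have $(r^{1/2}w_k)''\gtrsim k^2r^{1/2}w_k$. By the maximum principle and the equation, $w_k$ and $w_k'$ are exponentially small in $k$ on the right half of that interval. Cutting off there, we obtain $v_k$ supported in $r<r_3$ such that, for some $\kappa>0$,
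\[
0\le v_k\le k^Cr,\qquad \tfrac12\le\|v_k\|\le1,\qquad \|(H_k-\rho_k^2)v_k\|\le e^{-\kappa k}.
\]

Take $\bu_0=re^{-r^2}\zeta(z)\et$. Here $\hat\zeta$ is smooth, real and even, vanishes for $|k|\le1$, and equals $e^{-\sqrt{|k|}}$ for $|k|\ge2$. With $\eta=re^{-r^2}/\Omega$ we have
\[
\hat g=\hat\zeta(k)\cos(tkH_k^{-1/2})\eta,\qquad \hat u^r=-\pa_t\hat g.
\]
Moreover $(\eta,v_k)\gtrsim k^{-C}\|v_k\|^2\gtrsim k^{-C}$. By \eqref{lip},
\begin{align*}
(\hat g,v_k)&=\hat\zeta(k)\big[\cos(t\nu_k)(\eta,v_k)+O(te^{-\kappa k})\big],\\
(\hat u^r,v_k)&=\hat\zeta(k)\big[\nu_k\sin(t\nu_k)(\eta,v_k)+O(te^{-\kappa k})\big].
\end{align*}
Square, add, and integrate over $0\le k-2\kappa^{-1}\log t\le1$. For large $t$ we get
\[
\|\bu(t)\|_{L^2(r<r_3)}\ge e^{-C\sqrt{\log t}}.
\]

By \eqref{conc}, it remains to show that $\|z\bu(t)\|_{L^2}\lesssim t$. System \eqref{lin} is $\pa_t\bu=\mathbb P\mathcal J\mathbb P\bu$, where $\mathbb P$ is the Leray projector and $\mathcal J\bu=2uu^\theta\mathbf e_r-\Omega u^r\et$. On axisymmetric fields this generator is skew-adjoint for the equivalent energy $\int(|u^r|^2+|u^z|^2+2u\Omega^{-1}|u^\theta|^2)$, and the same holds for each fixed $k$. The symbol of $\mathbb P$ shows that the $k$-derivative of the generator is bounded for $|k|\ge1$. Duhamel's formula then gives $\|\pa_k\hat\bu(t)\|_{L^2}\lesssim1+t$.
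\end{proof}

\subsection{Optimality of the rate}
\begin{proof}[Proof of Theorem \ref{thm2}(2)]
Let $\eta=\hat g_0(\cdot,0)\ne0$ and $\zeta(z)=e^{-z^2}$. The divergence condition gives $\hat u_0^r(\cdot,0)=0$. So $\hat\psi_0=\hat u_0^r/(ik)$ is bounded and continuous in $k$ with values in $L^2$, as is $\hat g_0$. By \eqref{sol}, for $k=\kappa/t$,
\[
\hat g(t,k)=\cos(\kappa H_k^{-1/2})\hat g_0(k)-iH_k^{1/2}\sin(\kappa H_k^{-1/2})\hat\psi_0(k).
\]
As $k\to0$, $H_k=H_0+k^2/V$ tends to $H_0$ in the norm resolvent sense, and $H_0$ is injective. The functions $\cos(\kappa x^{-1/2})$ and $x^{1/2}\sin(\kappa x^{-1/2})$ are continuous for $x>0$ and bounded by $1+|\kappa|$. So the corresponding functions of $H_k$ converge strongly. The limit of the sine term is odd in $\kappa$. By dominated convergence, as $t\to\infty$,
\[
\iint g(t)\,\eta(r)\zeta(z/t)\,Vr\,dr\,dz=\frac1{2\pi}\int\hat\zeta(\kappa)\,(\hat g(t,\kappa/t),\eta)\,d\kappa\longrightarrow(\zeta(H_0^{-1/2})\eta,\eta)>0.
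\]
The left side is $O(t\|g(t)\|_{L^\infty})$.
\end{proof}

\subsection{A vortex with a rigid core}
\begin{proof}[Proof of Theorem \ref{thm2}(3)]
Conditions \textbf{(H0)} and \textbf{(H1)} are clear. Let $\xi_0$ be the first positive zero of $J_1$, and let $v=J_1(\xi_0r)\mathbf 1_{r<1}$. We first construct $v_k$ such that
\begin{equation}\label{qm}
\|v_k-v\|+\|(H_k-k^2-\xi_0^2)v_k\|\to0\qquad(k\to\infty).
\end{equation}
Let $\rho^2=k^2+E$ with $|E-\xi_0^2|\le1$. In \eqref{ode} we then have $Q=E$ for $r\le1$, and $Q=E+\rho^2e^{-1/x}$ for $x=r-1>0$. Define $x_k\to0$ by $k^2x_k^4e^{-1/x_k}=\frac1{10}$. Let $w$ solve \eqref{ode} with $w=0$ and $w'=-1$ at $x=x_k$.

For $0<x<x_k$ we have $1/x-1/x_k\ge(x_k-x)/x_k^2$. Hence $\int_0^{x_k}(x_k-x)|P|\,dx\le\frac14$ for large $k$. The Volterra equation for $w$ then gives $|w|\le\frac43(x_k-x)$ and $|w'+1|\le\frac13$ on this interval. So $w/w'=O(x_k)$ at $r=1$, and this quotient is continuous in $E$. The same quotient for $r^{1/2}J_1(E^{1/2}r)$ has a simple zero at $E=\xi_0^2$. By the intermediate value theorem there is $E=\xi_0^2+O(x_k)$ for which
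\[
w=C_kr^{1/2}J_1(E^{1/2}r)\quad\text{on }(0,1],\qquad |C_k|\sim1.
\]
For $x\ge x_k$ we have $|Q'|Q^{-3/2}\lesssim1$, and the function $\Gamma$ in \eqref{LG} satisfies
\[
\int_{x_k}^\infty|\Gamma|Q^{1/2}dx\lesssim k^{-1}\int_{x_k}^\infty(x^{-4}+x^{-2})e^{1/(2x)}dx\lesssim k^{-1}x_k^{-2}e^{1/(2x_k)}\lesssim1.
\]
Gronwall's inequality for \eqref{LG} therefore gives
\[
Q^{1/2}w^2+Q^{-1/2}w'^2\lesssim Q(1+x_k)^{-1/2}\lesssim x_k^2,\qquad x\ge x_k.
\]
Let $v_k=C_k^{-1}r^{-1/2}w\,\chi_0(r/k)$, where $\chi_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We have $Q\ge1$ everywhere and $Q\sim k^2$ for $r\ge2$. So $\int_1^{2k}w^2\,dr$ and $\int_k^{2k}(k^{-2}w'^2+k^{-4}w^2)\,dr$ are both $O(x_k^2)$. This proves \eqref{qm}.

Fix $\eta\in C_c^\infty((0,1))$ with $(\eta,v)=1$. Fix a real, even $\zeta\neq0$ with $\hat\zeta\in C_c^\infty(\{1<|\kappa|<2\})$. Take $\bu_0=\eta(r)\zeta(\la z)\et$ with $\la$ large, so that $\|\bu_0\|_{3,0}\lesssim\la^2$. Note that $\Omega=1$ on $(0,1)$.

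Fix a large $T$, and let $\la\to\infty$ through values for which $t=T\la^2\in2\pi\mathbb N$. For $|k|\sim\la$, the function $\cos(tkx^{-1/2})$ has Lipschitz constant $O(T)$ on $[k^2/2,\infty)$. By \eqref{lip} and \eqref{qm}, uniformly in $y$,
\[
\big(g(t,\cdot,y/\la),v\big)\longrightarrow\zeta_T(y):=\frac1{2\pi}\int e^{i\kappa y}\hat\zeta(\kappa)\cos\Big(\frac{T\xi_0^2}{2\kappa^2}\Big)d\kappa.
\]
For large $T$ we have $\|\zeta_T\|_{L^2}\gtrsim1$ and $\|y\zeta_T\|_{L^2}\lesssim T$. So $\|\zeta_T\|_{L^\infty}\gtrsim T^{-1/2}$ by \eqref{conc}. Hence
\[
\liminf_{\la\to\infty}\frac{t\|\bu(t)\|_{L^\infty}}{\|\bu_0\|_{3,0}}\gtrsim T^{1/2},
\]
and $T$ is arbitrarily large.
\end{proof}

\appendix
\section{Bounds on the potential}

Let $V$ be smooth and nondecreasing. Then $|V(r-hx)-V(r)|\le V(r)-V(r-h)$ for $x\in[0,1]$. Taylor's formula and the equivalence of norms on polynomials in $x$ of degree at most $L$ give
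\begin{equation}\label{tay}
\sum_{j=1}^Lh^j|V^{(j)}(r)|\lesssim_LV(r)-V(r-h)+h^{L+1}\sup_{[r-h,r]}|V^{(L+1)}|.
\end{equation}

\begin{lemma}\label{A1}
Let $V$ be nondecreasing with $|r^jV^{(j)}|\le C_j$ for all $j$, and let $\ep>0$. Then \eqref{dbl} holds for all $M_0\ge2$, with $C_*$ depending only on $\ep$ and the $C_j$.
\end{lemma}

\begin{proof}
Take $L\ge\max(4,2/\ep)$. For $h\le r/M(r)$, the last term in \eqref{tay} is
\[
\lesssim(h/r)^{L+1}\le h^{-2}r^2M(r)^{-L-3}\le h^{-2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{A2}
Assume \textbf{(H0)} and \textbf{(H1)}, and suppose that $V'$ has no zero of infinite order in $[0,\infty)$. Then \textbf{(H2)} holds as soon as it holds for large $r$. This is the case if, for large $r$, either $r^{j-1}|V^{(j)}|\lesssim V'$ for $j=2,3,4$, or $V=1-e^{-r}$.
\end{lemma}

\begin{proof}
Given $R$, compactness provides $L\ge4$ with $\sum_{j=1}^L|V^{(j)}|\gtrsim1$ on $[0,R]$. For $r\le R$ and $h$ below some $h_0>0$, the last term in \eqref{tay} is then absorbed by the left side. For $h\ge h_0$, the difference $V(r)-V(r-h)$ is bounded below, because $V$ increases strictly. This proves the first claim.

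If $r|V''|\lesssim V'$, then $V'\sim V'(r)$ on $[r/2,r]$. So under the first condition,
\[
h^j|V^{(j)}(r)|\lesssim hV'(r)\lesssim V(r)-V(r-h).
\]
For $V=1-e^{-r}$, use $h^j\le j!\,(e^h-1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983).
\bibitem{GS} T. Gallay and D. Smets, \emph{Spectral stability of inviscid columnar vortices}, Anal. PDE 13 (2020).
\bibitem{GHPW} Y. Guo, C. Huang, B. Pausader and K. Widmayer, \emph{On the stabilizing effect of rotation in the 3d Euler equations}, Comm. Pure Appl. Math. 76 (2023); arXiv:2010.10460.
\bibitem{GPW} Y. Guo, B. Pausader and K. Widmayer, \emph{Global axisymmetric Euler flows with rotation}, Invent. Math. 231 (2023); arXiv:2109.01029.
\bibitem{Kel} Lord Kelvin, \emph{Vibrations of a columnar vortex}, Phil. Mag. 10 (1880).
\bibitem{MRZ} S. Miao, S. Ren and Z. Zhang, \emph{Asymptotic linear stability of columnar vortices driven by Coriolis force}, arXiv:2603.17268.
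\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Ra} J. Ralston, \emph{Trapped rays in spherically symmetric media and poles of the scattering matrix}, Comm. Pure Appl. Math. 24 (1971).
\bibitem{RT} X. Ren and G. Tian, \emph{Global solutions to the Euler--Coriolis system}, arXiv:2405.18390.
\end{thebibliography}
\end{document}
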